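\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\osc}{\operatorname{osc}}

\title[The complete bifurcation diagram near the break point]{The complete bifurcation diagram near the break point for elliptic problems with a singular gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear elliptic equations, Singular gradient terms, Exact multiplicity, Global bifurcation diagram, Ergodic constant.}

\begin{document}

\maketitle

\hrule

\begin{abstract}
We count the positive solutions of
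\[
-\Delta u=\lambda u+\mu(x)\frac{|\nabla u|^q}{u^\alpha}+f(x)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\Omega\subset\re^N$ is a smooth bounded domain, $\mu$ is measurable and lies between two positive constants, $0\lneqq f\in L^{p_0}(\Omega)$ with $p_0>\frac N2$, $1<q<2$ and $0\le\alpha<q-1$. If $\alpha$ is close to the break point $q-1$, or if $\alpha>0$ and $f$ is large, we find the exact number of solutions for every $\lambda\in\re$. It is one for $\lambda\le0$, two for $0<\lambda<\bar\lambda$, one for $\lambda=\bar\lambda$, and zero for $\lambda>\bar\lambda$. For arbitrary $\alpha$ and $f$ there are at most two solutions as long as $\lambda(q-1-\alpha)$ is below a constant which does not depend on $\alpha$. We also determine the exponential rate at which the second solution escapes to infinity as $\alpha\to q-1$. Some restriction is necessary: for each $\alpha<q-1$ there are domains with arbitrarily many solutions.
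\end{abstract}

\hrule

\section{Introduction}

This paper is about the number of solutions to the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
\displaystyle-\Delta u=\lambda u+\mu(x)\frac{|\nabla u|^q}{u^\alpha}+f(x)&\text{ in }\Omega,\\
u>0&\text{ in }\Omega,\\
u=0&\text{ on }\partial\Omega,
\end{cases}
\tag{$P_\lambda$}
\end{equation}
where $\lambda\in\re$ and $\mu,f\gneqq0$. As in \cite{LM}, a solution is a function $u\in H_0^1(\Omega)\cap L^\infty(\Omega)$, positive a.e., such that $\mu|\nabla u|^qu^{-\alpha}\in L^1_\loc(\Omega)$ and the equation holds in the sense of distributions.

\smallskip

Consider first the nonsingular case $\alpha=0$. For $\lambda<0$ the problem is uniquely solvable, and for $\lambda=0$ it has at most one solution \cite{BMP,BM,ACJT2}. Jeanjean and Sirakov \cite{JS} found that a second solution appears for small $\lambda>0$ when $q=2$ and $\mu$ is constant. This was extended to variable $\mu$ by Arcoya, De Coster, Jeanjean and Tanaka \cite{ACJT1}, and later to degenerate coefficients and fully nonlinear operators \cite{Souplet,CFJ,NS}. Still for $q=2$, De Coster and Jeanjean \cite{CJ} obtained a value $\bar\lambda$ such that there are at least two solutions for $0<\lambda<\bar\lambda$, one for $\lambda=\bar\lambda$, and none for $\lambda>\bar\lambda$.

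\smallskip

A strong singularity suppresses the second solution. Under a local positivity condition on $f$, uniqueness for $\lambda>0$ was proved in \cite{CLLM} for $\alpha=q-1$, and by L\'opez-Mart\'inez \cite{LM} for $q-1<\alpha\le1$. For $\alpha<q-1$, at least two solutions were found in \cite{LM} for small $\lambda>0$, under additional inequalities between $q$, $\alpha$ and $N$. For this reason $\alpha=q-1$ was called there a break point for multiplicity.

\smallskip

These results suggest that, for $\alpha<q-1$, the solutions form a single curve with one turning point. However, the multiplicity theorems give only lower bounds, and we know of no published upper bound on the number of solutions in a general domain when $0<\lambda<\bar\lambda$. Exact counts are available for convex Hamiltonians of linear growth (see \cite{PS} and its references), where the linearized operators have bounded coefficients. In \eqref{P} they do not, and there is no variational structure. It is also natural to ask what becomes of the second solution when $\alpha$ reaches $q-1$. We address both questions under the hypotheses
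\begin{equation}\tag{H1}\label{H1}
\left\{
\begin{array}{l}
\Omega\subset\re^N,\ N\ge3,\text{ is a bounded domain of class }\mathcal C^2,\\
\mu\text{ is measurable and }0<\mu_0\le\mu\le\mu_1,\\
0\lneqq f\in L^{p_0}(\Omega)\text{ for some }p_0\in\left(\frac N2,N\right),\\
1<q<2,\qquad 0\le\alpha<q-1.
\end{array}
\right.
\end{equation}
The condition $p_0<N$ is no restriction, since $\Omega$ is bounded. Our main result describes all the solutions for all $\lambda$.

\begin{theorem}\label{main}
Assume \eqref{H1} and one of the following conditions:
\begin{enumerate}
\item[(a)] $\alpha\ge\alpha_0$, where $\alpha_0\in(0,q-1)$ is a constant depending only on $\Omega,q,\mu,f$;
\item[(b)] $\alpha>0$ and $f=tf_0$ with $t\ge t_0$, where $t_0$ is a constant depending only on $\Omega,q,\mu,f_0$;
\item[(c)] $\alpha=0$ and $f=tf_0$ with $t_1\le t<t^*$, where $t^*\in(0,\infty)$ is the supremum of the values of $t$ for which $(P_0)$ is solvable, and $t_1<t^*$ is a constant depending only on $\Omega,q,\mu,f_0$.
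\end{enumerate}
Then there is $\bar\lambda\in(0,\lambda_1)$ such that \eqref{P} has
\[
\begin{array}{ll}
\text{exactly one solution}&\text{if }\lambda\le0\text{ or }\lambda=\bar\lambda,\\
\text{exactly two solutions }u_\lambda<u^\lambda&\text{if }0<\lambda<\bar\lambda,\\
\text{no solution}&\text{if }\lambda>\bar\lambda.
\end{array}
\]
The maps $\lambda\mapsto u_\lambda$ and $\lambda\mapsto u^\lambda$ are continuous into $C(\overline\Omega)$ and meet at $\bar\lambda$. As $\lambda\to0^+$, $u_\lambda$ tends to the solution of $(P_0)$ and $\|u^\lambda\|_\infty\to\infty$.
\end{theorem}

The three cases follow from one criterion. Set
\[
\kappa=1-\frac{\alpha}{q-1}\in(0,1],
\]
let $\delta$ be the distance to $\partial\Omega$, and fix a number $A$ such that
\begin{equation}\label{A}
1+\|f\|_{p_0}\le A\int_\Omega f\delta .
\end{equation}
The same $A$ serves for all the data $tf$ with $t\ge1$.

\begin{theorem}\label{criterion}
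Assume \eqref{H1} and \eqref{A}. There is $\Lambda>0$, depending only on $\Omega,q,\mu_0,\mu_1,p_0$ and $A$, with the following property. If $(P_0)$ has a solution, then there is $\bar\lambda\in(0,\lambda_1)$ such that \eqref{P} has no solution for $\lambda>\bar\lambda$, exactly one for $\lambda=\bar\lambda$, and at least two for $0<\lambda<\bar\lambda$. If
\[
0<\lambda<\bar\lambda\quad\text{and}\quad\lambda\kappa\le\Lambda,
\]
then there are exactly two solutions, and they satisfy $u_\lambda<u^\lambda$ in $\Omega$.
\end{theorem}

Problem $(P_0)$ is always solvable when $\alpha>0$. If it is not solvable, then neither is \eqref{P} for any $\lambda>0$ (Lemma \ref{minimal}). The existence part of Theorem \ref{criterion} does not need the inequalities imposed in \cite{LM}. The main point, however, is the upper bound, together with the fact that $\Lambda$ depends neither on $\alpha$ nor on the size of a large datum. This uniformity is what gives a result for all $\lambda$.

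\smallskip

Next we describe the second solution. Let $X=C(\overline\Omega)\cap W^{2,p_0}_\loc(\Omega)$. For $\sigma,\tau\ge0$, define
\begin{equation}\label{defE}
\cE(\sigma,\tau)=\sup\big\{E\in\re:\ -\Delta w\ge E+\mu|\nabla w|^q+\sigma|\nabla w|^2+\tau f\ \text{ a.e., for some }w\in X\big\}.
\end{equation}

\begin{theorem}\label{asymptotics}
Assume \eqref{H1}.
\begin{enumerate}
\item Fix $\alpha$ and suppose that $(P_0)$ has a solution. As $\lambda\to0^+$, the quantity $\lambda\|u^\lambda\|_\infty^\kappa$ has a positive limit. It equals $\cE(0,0)$ if $\alpha>0$, and $\cE(0,1)$ if $\alpha=0$.
\item Let $\lambda^*=\cE(1,0)>0$. Then $\bar\lambda\to\lambda^*$ as $\alpha\to q-1$. For each $\lambda\in(0,\lambda^*)$ there is a unique $\sigma_\lambda\in(0,1)$ with $\sigma_\lambda\cE(\sigma_\lambda,0)=\lambda$. As $\alpha\to q-1$, the solution $u_\lambda$ remains bounded, while
\[
\|u^\lambda\|_\infty=\exp\left(\frac{(q-1)\log(1/\sigma_\lambda)+o(1)}{q-1-\alpha}\right).
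\]
\end{enumerate}
\end{theorem}

The numbers $\cE(0,\tau)$ play the role of the ergodic constant of Lasry and Lions \cite{LL}. Porretta \cite{Por} showed that this constant governs the blow-up as $\lambda\to0^-$ when $\alpha=0$ and $(P_0)$ is not solvable. After the substitution $e^w$, the number $\lambda^*$ is a generalized principal eigenvalue for the case $\alpha=q-1$, of the kind used in \cite{CLLM}. Our proofs use only \eqref{defE}.

\smallskip

The conclusion of Theorem \ref{main} does not hold for all data.

\begin{theorem}\label{many}
Let $N\ge3$, $1<q<2$, $0\le\alpha<q-1$, $\mu\equiv1$ and $k\in\mathbb N$. There are a smooth bounded domain and constants $f,\lambda>0$ for which \eqref{P} has at least $2^k$ solutions.
\end{theorem}

We do not know whether the conclusion of Theorem \ref{main} holds for all $\alpha<q-1$ when $\Omega$ is convex, $\mu$ and $f$ are constant, and $(P_0)$ is solvable.

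\smallskip

The proofs use the unknown $v=u^\kappa/\kappa$, which satisfies $-\Delta v=\lambda\kappa v+H(x,v,\nabla v)$ with $H$ convex in $(v,\nabla v)$ and nonincreasing in $v$. Thus the only obstruction to uniqueness is the constant $\lambda\kappa$. We show that $\max v-v$ is locally bounded, uniformly over all solutions and all $\alpha$. By convexity, a correction of this same function is a barrier near $\partial\Omega$ for the linearized operator, however singular its coefficients are there. When $\lambda\kappa$ is small, the barrier and the weak Harnack inequality force any two solutions to be ordered. Convexity then excludes three ordered solutions.

\smallskip

Several ingredients are borrowed. From \cite{LM} we take the results listed in Proposition \ref{known}. The test function in Lemma \ref{local} goes back to \cite{AP}. Harnack type inequalities were used for a priori bounds in the quadratic case in \cite{Sirakov,CFJ,NS}. The use of convexity against three ordered solutions is classical \cite{Amann}, and the midpoint argument at $\bar\lambda$ appears in \cite{CJ}. Theorem \ref{many} adapts the dumbbell construction of Dancer \cite{Dancer}.

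\smallskip

Section \ref{sec:comp} introduces the convex formulation and the comparison results. Theorems \ref{main} and \ref{criterion} are proved in Section \ref{sec:exact}, Theorem \ref{asymptotics} in Section \ref{sec:asym}, and Theorem \ref{many} in Section \ref{sec:many}. The appendix contains a regularity lemma.

\subsection*{Notation}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$.
\item For a ball $B$, we write $(g)_B$ for the mean of $g$ over $B$, and $2B$ for the concentric ball of twice the radius. We fix a ball $B_*$ with $2B_*\subset\Omega$.
\item $q'=\frac q{q-1}$ and $\beta=\frac{2-q}{q-1}$, so that $q'=\beta+2$.
\item We fix $p_1\in(\frac N2,p_0)$. If $w\in X$, then $\nabla w\in L^{p_0^*}_\loc(\Omega)$, where $p_0^*=\frac{Np_0}{N-p_0}>\max\{N,2p_0\}$.
\item In Sections \ref{sec:comp}--\ref{sec:asym}, the positive constants $C,c$ depend only on $\Omega,q,\mu_0,\mu_1,p_0,A$. In particular they do not depend on $\alpha$, $\lambda$ or the solution. A subscript indicates an additional dependence.
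\end{itemize}

\section{A convex formulation and comparison principles}\label{sec:comp}

We first state the results of \cite{LM} that we need. They are Theorem 2.1, Remark 3.3, Lemma 3.7 and Propositions 3.4, 5.1 and 5.2 of the arXiv version, together with the index computation in the proof of the last one. The lower bound in item (1) comes from \cite{BC}.

\begin{proposition}\label{known}
Assume \eqref{H1}.
\begin{enumerate}
\item If $u$ solves \eqref{P}, then $\lambda<\lambda_1$ and $u\in C(\overline\Omega)\cap W^{1,N}_\loc(\Omega)$. If $\lambda\ge0$, then $u\ge c\,\delta\int_\Omega f\delta$.
\item For $\lambda<0$ there is exactly one solution. Problem $(P_0)$ has at most one solution, and it has one if $\alpha>0$ or if $\|f\|_{p_0}$ is small.
\item Let $h\in L^1_\loc(\Omega)$. Let $y_1,y_2\in C(\overline\Omega)\cap W^{1,N}_\loc(\Omega)$ be positive in $\Omega$, and be respectively a weak subsolution and a weak supersolution of
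\begin{equation}\label{aux}
-\Delta y+y=\mu|\nabla y|^qy^{-\alpha}+h .
\end{equation}
If $y_1\le y_2$ on $\partial\Omega$, then $y_1\le y_2$ in $\Omega$.
\item For $\lambda\ge0$ and $w\in L^\infty(\Omega)$, let $K(\lambda,w)$ be the positive solution of \eqref{aux} with zero boundary values and $h=f+(\lambda+1)w^+$. The map $K:[0,\infty)\times L^\infty(\Omega)\to L^\infty(\Omega)$ is completely continuous, and
\[
\Sigma:=\{(\lambda,u):\lambda\ge0,\ u\text{ solves }\eqref{P}\}=\{(\lambda,u):u=K(\lambda,u)\}.
\]
If $(P_0)$ has a solution $u_0$, then $u_0$ has nonzero fixed point index for $K(0,\cdot)$, and $(0,u_0)$ belongs to an unbounded connected subset of $\Sigma$.
\end{enumerate}
\end{proposition}

In particular, $\Sigma$ is closed and its bounded subsets are relatively compact.

\smallskip

We also use the weak Harnack inequality \cite{Trudinger}, in the following form. Let $\omega\subset\subset\omega'$, where $\omega'$ is a bounded domain. Let $b\in L^{p_0^*}(\omega')^N$ and $a\in L^{p_0}(\omega')$, and let $k\ge0$ be a constant. If $0\le y\in W^{2,p_0}_\loc(\omega')$ and $-\Delta y-b\cdot\nabla y+ay\ge-k$, then
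\begin{equation}\label{harnack}
\int_\omega y\le C'\Big(\inf_\omega y+k\Big),
\end{equation}
where $C'$ depends only on $\omega,\omega',p_0$ and the norms of $a$ and $b$. The case $k=0$ gives the strong maximum principle.

\smallskip

For $s>0$ and $\xi\in\re^N$, define
\[
H(x,s,\xi)=\mu(x)|\xi|^q+(1-\kappa)\frac{|\xi|^2}{\kappa s}+f(x)(\kappa s)^{1-\frac1\kappa}.
\]
Each summand is convex and of class $\mathcal C^1$ in $(s,\xi)$, and is nonincreasing in $s$. The first one is strictly convex in $\xi$. For $w\in X$ positive in $\Omega$, set
\[
\cN_\lambda(w)=-\Delta w-\lambda\kappa w-H(x,w,\nabla w).
\]
This is a concave function of $w$. If $w=y^\kappa/\kappa$, then $\nabla w=y^{\kappa-1}\nabla y$. Since $(q-1)(1-\kappa)=\alpha$, a direct computation gives
\begin{equation}\label{change}
\cN_\lambda(w)=y^{\kappa-1}\Big(-\Delta y-\lambda y-\mu\frac{|\nabla y|^q}{y^\alpha}-f\Big).
\end{equation}
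We call $w$ a \emph{supersolution} if $\cN_\lambda(w)\ge0$ a.e.

Let $u$ solve \eqref{P} with $\lambda\ge0$. By Proposition \ref{known}(1) and Lemma \ref{regularity}, $u\in X$. Hence $v=u^\kappa/\kappa$ belongs to $X$, vanishes on $\partial\Omega$, and satisfies $\cN_\lambda(v)=0$. We refer to $v$ as a solution too, and we pass freely between $u$ and $v$. The linearization at $v$ is
\[
L_vy=-\Delta y-b\cdot\nabla y+ay,
\]
where
\begin{equation}\label{coeff}
\begin{aligned}
b&=H_\xi(x,v,\nabla v)=q\mu|\nabla v|^{q-2}\nabla v+2(1-\kappa)u^{-\kappa}\nabla v,\\
a&=-H_s(x,v,\nabla v)=(1-\kappa)\big(\kappa u^{-2\kappa}|\nabla v|^2+f/u\big)\ge0 .
\end{aligned}
\end{equation}
Thus $|b|\in L^{p_0^*}_\loc(\Omega)$ and $a\in L^{p_0}_\loc(\Omega)$. By the convexity of $H$, every positive $w\in X$ satisfies
\begin{equation}\label{convex}
(L_v-\lambda\kappa)(w-v)\ge\cN_\lambda(w),\quad\text{with strict inequality where }\nabla w\ne\nabla v .
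\end{equation}
Together with the strong maximum principle, this gives:
\begin{equation}\label{strong}
\text{if $w\ge v$ is a supersolution, then either $w\equiv v$ or $w>v$ in $\Omega$.}
\end{equation}

\begin{lemma}\label{minimal}
Let $\lambda\ge0$ and suppose that there is a supersolution $w$. Then \eqref{P} has a minimal solution $u_\lambda$, and $u_\lambda\le(\kappa w)^{1/\kappa}$.
\end{lemma}

\begin{proof}
Let $y_0=0$ and $y_{n+1}=K(\lambda,y_n)$. By \eqref{change}, Proposition \ref{known}(3) and induction, the sequence $y_n$ is nondecreasing and lies below $(\kappa w)^{1/\kappa}$ and below every solution. By compactness it converges to a fixed point of $K(\lambda,\cdot)$.
\end{proof}

The next lemma provides all our barriers.

\begin{lemma}\label{small}
For every $R\ge1$ there is $\eta_R>0$ with the following property. If $0\le h\in L^{p_0}(\Omega)$ and $\|h\|_{p_1}\le\eta_R$, then there is $\psi\in X$ such that
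\[
0\le\psi\le1,\qquad-\Delta\psi\ge R|\nabla\psi|^2+h\quad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Let $P$ be the Newtonian potential of $2Rh\chi_\Omega$. Since $p_1>\frac N2$, we have $0\le P\le CR\eta_R\le1$ in $\overline\Omega$ if $\eta_R$ is small. Then $\psi=R^{-1}\log(1+P)$ satisfies $-\Delta\psi=R|\nabla\psi|^2+2h/(1+P)$.
\end{proof}

We will combine this lemma with the inequality $\mu|\xi|^q\le\mu_1(1+|\xi|^2)$. A first application is that a strict supersolution can be made uniformly strict.

\begin{lemma}\label{slack}
Let $0\le\lambda\le\lambda_1$, and let $w$ be a supersolution such that $e:=\cN_\lambda(w)>0$ a.e. Then there are $\theta>0$ and a supersolution $\bar w$ such that $\cN_\lambda(\bar w)\ge\frac\theta{1+\theta}(1+f)$.

More precisely, let $g=\mu_1+2\lambda_1+1+2f$. Then any $\theta>0$ with $\|g\chi_{\{e<\theta g\}}\|_{p_1}\le\eta_{\mu_1+1}$ can be used.
\end{lemma}

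\begin{proof}
The last condition holds for small $\theta$, by dominated convergence. Take $\psi$ from Lemma \ref{small} with $R=\mu_1+1$ and $h=g\chi_{\{e<\theta g\}}$, and put $\tilde w=\kappa^{-1}+\psi$. Since $1\le\kappa\tilde w\le2$,
\[
\cN_\lambda(\tilde w)\ge h-\mu_1-2\lambda_1-f=1+f-g\chi_{\{e\ge\theta g\}}\ge1+f-e/\theta .
\]
By concavity, $\bar w=(w+\theta\tilde w)/(1+\theta)$ has the required property.
\end{proof}

\section{Exact multiplicity for $0\le\alpha<q-1$}\label{sec:exact}

Throughout this section we assume \eqref{H1} and \eqref{A}. To a solution $u$ with $\lambda\ge0$ we associate
\[
M=\max_{\overline\Omega}v,\qquad S=\kappa M=\|u\|_\infty^\kappa,\qquad E=\lambda S,\qquad\Phi=M-v,\qquad F=\|u\|_\infty^{\kappa-1}f .
\]
With this notation $u^\kappa=S-\kappa\Phi$, and the equation reads
\begin{equation}\label{veq}
\Delta\Phi=-\Delta v=\lambda u^\kappa+\mu|\nabla v|^q+(1-\kappa)u^{-\kappa}|\nabla v|^2+fu^{\kappa-1}.
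\end{equation}

\subsection{A priori estimates uniform in $\alpha$}

\begin{lemma}\label{local}
Let $u$ be a solution with $\lambda\ge0$, and let $B$ be a ball of radius $r$ with $2B\subset\Omega$. Then
\begin{enumerate}
\item $\big(|\nabla v|^q+\lambda u^\kappa+fu^{\kappa-1}\big)_B\le Cr^{-q'}$;
\item $\big(|v-(v)_{B_*}|\big)_B\le Cr^{-\beta}$;
\item $S\ge c(1+E)$ and $\|F\|_{p_0}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $0\le\phi\in C_c^1(2B)$ with $\phi=1$ in $B$ and $|\nabla\phi|\le2/r$, and test \eqref{veq} with $\phi^{q'}$. The claim follows from Young's inequality
\[
q'\phi^{q'-1}|\nabla v||\nabla\phi|\le\frac{\mu_0}2|\nabla v|^q\phi^{q'}+C|\nabla\phi|^{q'}.
\]

(2) By item (1) and Poincar\'e's inequality, $(|v-(v)_B|)_B\le Cr^{1-q'/q}=Cr^{-\beta}$. Since $\Omega$ is of class $\mathcal C^2$, we can join $B$ to $B_*$ by a chain of balls whose doubles lie in $\Omega$, as follows. We first enlarge $B$, then move along the inner normal, and finally add a bounded number of balls of fixed size. Consecutive balls have comparable radii and overlap in a fixed proportion. No radius is smaller than $cr$, and at most $C$ radii lie in each dyadic interval. Since $\beta>0$, the differences of consecutive means add up to at most $Cr^{-\beta}$.

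(3) Proposition \ref{known}(1) and \eqref{A} give $\|u\|_\infty\ge c$, so $S\ge\min\{1,c\}$. Also $S\ge E/\lambda_1$. For the second bound, note that $\int_{\{\delta<d\}}f\delta\le Cd\|f\|_{p_0}$. By \eqref{A}, we can choose $d\ge c$ so that $\|f\|_{p_0}\le C\int_{\{\delta\ge d\}}f$. Since $F\le fu^{\kappa-1}$, item (1) and a covering of $\{\delta\ge d\}$ give $\|F\|_{p_0}\le C$.
\end{proof}

\begin{proposition}\label{apriori}
Every solution with $\lambda\ge0$ satisfies
\begin{equation}\label{bounds}
\lambda\|u\|_\infty^\kappa\le C\qquad\text{and}\qquad0\le\Phi\le C\delta^{-\beta}.
\end{equation}
Moreover, for each open set $\omega\subset\subset\Omega$, the coefficients \eqref{coeff} satisfy $\|b\|_{L^{p_0^*}(\omega)}+\|a\|_{L^{p_0}(\omega)}\le C_\omega$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: $v$ is close to its maximum on half of a ball.}
Let $\rho=(1+E)^{-1/q'}\le1$. Since $\beta/q'=(2-q)/q<1$, Lemma \ref{local}(3) gives a constant $c_1\in(0,1]$ such that
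\[
\ell:=c_1\rho^{-\beta}\le S/2 .
\]
In the open set $D=\{\Phi<\ell\}$ we have $u^\kappa\ge(1-\kappa/2)S\ge2^{-\kappa}S$. Hence
\[
u\ge\tfrac12\|u\|_\infty,\qquad u^\kappa\ge\ell,\qquad fu^{\kappa-1}\le2F\quad\text{in }D,
\]
and in particular $D\subset\subset\Omega$. By Young's inequality,
\[
\mu|\xi|^q\le\ell^{-1}|\xi|^2+C\ell^{\frac q{2-q}}\le\ell^{-1}|\xi|^2+C\rho^{-q'}.
\]
Since $\lambda u^\kappa\le E\le\rho^{-q'}$, equation \eqref{veq} yields
\[
\Delta\Phi\le\frac2\ell|\nabla\Phi|^2+C\rho^{-q'}+2F\quad\text{in }D .
\]
Let $Y=(e^{-2\Phi/\ell}-e^{-2})^+$, extended by zero outside $\Omega$. By Kato's inequality and the identity $q'=\beta+2$, we have $-\Delta Y\le C(\rho^{-2}+F\chi_\Omega)$ in $\re^N$.

Let $x_0$ be a maximum point of $v$, and let $B=B_{\vartheta\rho}(x_0)$ with $\vartheta\in(0,1)$. The mean value inequality and the bound on $\|F\|_{p_0}$ give
\[
1-e^{-2}=Y(x_0)\le(Y)_B+C\vartheta^{2-\frac N{p_0}}\le(1-e^{-2})\frac{|B\cap D|}{|B|}+C\vartheta^{2-\frac N{p_0}}.
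\]
Thus $|B\setminus D|\le C\vartheta^{2-N/p_0}|B|$. By the regularity of $\Omega$, if $\vartheta$ is small then $B$ contains a ball $B'$ of radius $c\vartheta\rho$ with $2B'\subset\Omega$. We fix $\vartheta$, depending only on the data, so small that $|B'\cap D|\ge\frac12|B'|$.

\smallskip

\noindent{\bf Step 2: proof of \eqref{bounds}.}
Averaging over $B'\cap D$ and using Lemma \ref{local}(2), we get
\begin{equation}\label{Mbound}
M-(v)_{B_*}\le\ell+2\big(|v-(v)_{B_*}|\big)_{B'}\le C\rho^{-\beta}=C(1+E)^{\frac{2-q}q}.
\end{equation}
We multiply by $\lambda\kappa\le\lambda_1$. By Lemma \ref{local}(1), $\lambda\kappa(v)_{B_*}=(\lambda u^\kappa)_{B_*}\le C$. Hence $E\le C+C(1+E)^{(2-q)/q}$, and therefore $E\le C$.

The function $\Phi$ is subharmonic, so $\Phi(x)$ is at most its mean over $B_{\delta(x)/2}(x)$. Together with \eqref{Mbound} and Lemma \ref{local}(2), this gives $\Phi\le C\delta^{-\beta}$.

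\smallskip

\noindent{\bf Step 3: the coefficients.}
We now know that $B'$ has radius at least $c$. The function $u$ is positive and superharmonic, and $u\ge\frac12\|u\|_\infty$ on half of $B'$. By \eqref{harnack}, $u\ge c_\omega\|u\|_\infty$ in each $\omega\subset\subset\Omega$. Consequently $u^{-\kappa}\le C_\omega$ and $fu^{\kappa-1}\le C_\omega F$ in $\omega$, and so
\[
|\Delta\Phi|\le C_\omega(|\nabla\Phi|^2+1+F)\quad\text{in }\omega .
\]
Lemma \ref{regularity} bounds $\Phi$ in $W^{2,p_0}_\loc(\Omega)$, and hence $\nabla v$ in $L^{p_0^*}_\loc(\Omega)$. The conclusion follows from \eqref{coeff}, because $f/u=u^{-\kappa}fu^{\kappa-1}$.
\end{proof}

\subsection{Ordering of the solutions}

The coefficients of $L_v$ are not controlled near $\partial\Omega$. Nevertheless, the maximum principle holds in a boundary layer of fixed width.

\begin{lemma}\label{layer}
There is $d>0$, depending only on the data, with the following properties. Set $G=\{x\in\Omega:\delta(x)<d\}$ and $\omega=\Omega\setminus G$, and let $v$ be any solution with $\lambda\ge0$.
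\begin{enumerate}
\item There is $W\in X$ such that $1\le W\le1+\lambda\kappa(\Phi+1)$ in $\overline\Omega$ and $(L_v-\lambda\kappa)W\ge0$ in $G$.
\item If $\zeta\in X$, $(L_v-\lambda\kappa)\zeta\le0$ in $G$, and $\zeta\le0$ on $\omega\cup\partial\Omega$, then $\zeta\le0$ in $\Omega$.
\end{enumerate}
Moreover, $B_*\subset\omega$ and the set $\omega'=\{x\in\Omega:\delta(x)>d/2\}$ is connected.
\end{lemma}

\begin{proof}
By Lemma \ref{local}(3), we can fix $R\ge1$, depending only on the data, such that $R\ge\mu_1+1/S$. The function $g=\mu_1+F+E+\lambda_1+1$ satisfies $\|g\|_{p_0}\le C$. Hence $\|g\chi_G\|_{p_1}\le C|G|^{1/p_1-1/p_0}\le\eta_R$ if $d$ is small. The last assertion of the lemma also holds for small $d$.

Let $\psi$ be given by Lemma \ref{small} with $h=g\chi_G$, and let $w=M+\psi$. Since $S\le\kappa w\le S+1$,
\[
\lambda\kappa w+H(x,w,\nabla w)\le E+\lambda_1+\mu_1+F+R|\nabla\psi|^2 .
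\]
Thus $\cN_\lambda(w)\ge1$ in $G$. By \eqref{convex}, the function $w-v=\Phi+\psi$ satisfies $(L_v-\lambda\kappa)(\Phi+\psi)\ge1$ in $G$. Also $(L_v-\lambda\kappa)1=a-\lambda\kappa\ge-\lambda\kappa$. So item (1) holds with
\[
W=1+\lambda\kappa(\Phi+\psi).
\]

For item (2), suppose that $t=\max_{\overline\Omega}\zeta/W$ is positive. Then $tW-\zeta$ is a nonnegative supersolution of $L_v-\lambda\kappa$ in $G$, and it vanishes at a point of $G$. By the strong maximum principle it vanishes on a whole component of $G$. This is impossible, since $tW-\zeta\ge t$ on $\partial G$.
\end{proof}

From now on $G$, $\omega$ and $\omega'$ are the sets of Lemma \ref{layer}. The following is the central step of the paper.

\begin{proposition}\label{ordering}
There is $\Lambda>0$, depending only on the data, such that if $0<\lambda\kappa\le\Lambda$, then any two distinct solutions of \eqref{P} are strictly ordered in $\Omega$.
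\end{proposition}

\begin{proof}
Let $v_1,v_2$ be solutions, and put $z=v_1-v_2$ and $\eps=\lambda\kappa$. We claim that
\begin{equation}\label{mostly}
\text{if $z$ is positive somewhere, then }\ |\{z\le0\}\cap B_*|\le C_0\eps,
\end{equation}
where $C_0$ depends only on the data.

By \eqref{convex} with $v=v_1$ and $w=v_2$, we have $(L_{v_1}-\eps)z\le0$ in $\Omega$. Also $z=0$ on $\partial\Omega$. Let $m=\max_\omega z$. Then $m>0$, since otherwise Lemma \ref{layer}(2) would give $z\le0$ in $\Omega$.

Let $W$ be the function of Lemma \ref{layer}(1) for $v_1$. Applying item (2) of that lemma to $z-mW$, we get $z\le mW$ in $\Omega$. By \eqref{bounds},
\[
z\le m':=(1+C\eps)m\quad\text{in }\omega'.
\]
The function $y=m'-z$ is therefore nonnegative in $\omega'$, and $\min_\omega y=C\eps m$. Since $a\ge0$,
\[
L_{v_1}y=am'-L_{v_1}z\ge-\eps z\ge-\eps m'\quad\text{in }\omega'.
\]
By Proposition \ref{apriori}, inequality \eqref{harnack} applies with a constant depending only on the data. Since $\eps\le\lambda_1$, it gives $\int_{B_*}y\le C_0\eps m$. On the set $\{z\le0\}$ we have $y\ge m$, and \eqref{mostly} follows.

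Choose $\Lambda$ so that $C_0\Lambda<\frac12|B_*|$. If $z$ changed sign, we could apply \eqref{mostly} to both $z$ and $-z$. Then $B_*$ would be the union of two sets of measure less than $\frac12|B_*|$, which is absurd. So $v_1$ and $v_2$ are ordered, and the order is strict by \eqref{strong}.
\end{proof}

The next lemma needs no smallness condition.

\begin{lemma}\label{three}
Let $\lambda\ge0$, and let $v_1<v_2$ be two solutions. If $w\ge v_2$ is a supersolution, then $w\equiv v_2$.
\end{lemma}

\begin{proof}
Otherwise $y=w-v_2$ is positive in $\Omega$, by \eqref{strong}. Put $z=v_2-v_1$. By \eqref{convex},
\[
(L_{v_2}-\lambda\kappa)z\le0\le(L_{v_2}-\lambda\kappa)y .
\]
Let $t=\max_\omega z/y>0$. Lemma \ref{layer}(2) gives $z\le ty$ in $\Omega$, with equality at a point of $\omega$. By the strong maximum principle, $z\equiv ty$. Therefore $(L_{v_2}-\lambda\kappa)z=0$, and the equality case of \eqref{convex} gives $\nabla z=0$ a.e. Since $z=0$ on $\partial\Omega$, we obtain $z\equiv0$, a contradiction.
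\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $u_0$ be the solution of $(P_0)$, and let $\mathcal C\subset\Sigma$ be an unbounded connected set containing $(0,u_0)$. Define $\bar\lambda=\sup\{\lambda:(\lambda,u)\in\Sigma\text{ for some }u\}$.

Since $u_0$ is the only solution for $\lambda=0$, we have $\bar\lambda>0$. By \eqref{bounds} and compactness, $(P_{\bar\lambda})$ has a solution, and so $\bar\lambda<\lambda_1$. This solution is a supersolution for every $\lambda\in[0,\bar\lambda]$. By Lemma \ref{minimal}, the minimal solution $u_\lambda$ exists for all these $\lambda$ and satisfies $u_\lambda\le u^*:=u_{\bar\lambda}$.

\smallskip

\noindent{\bf Step 1: separation of the minimal solutions.}
Set $\gamma(u)=\max_\omega(u-u^*)$. We claim that, if $(\lambda,u)\in\Sigma$ and $\lambda<\bar\lambda$, then
\begin{equation}\label{sep}
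\gamma(u)<0\ \text{ if }u=u_\lambda,\qquad\gamma(u)>0\ \text{ if }u\ne u_\lambda .
\end{equation}
Note that $v^*=(u^*)^\kappa/\kappa$ is a supersolution for $\lambda$ but not a solution. So the first assertion follows from \eqref{strong}.

For the second, suppose that $\gamma(u)\le0$. By \eqref{convex} and Lemma \ref{layer}(2), applied to $v-v^*$, we have $v\le v^*$ in $\Omega$. If $u\ne u_\lambda$, then $u_\lambda<u$ by \eqref{strong}, and Lemma \ref{three} gives $v^*\equiv v$. This is impossible.

\smallskip

\noindent{\bf Step 2: at least two solutions for $0<\lambda<\bar\lambda$.}
Suppose that for some $\lambda'\in(0,\bar\lambda)$ the only solution is $u_{\lambda'}$. By \eqref{sep},
\[
U:=\{(\lambda,u)\in\Sigma:\lambda<\lambda',\ \gamma(u)>0\}=\{(\lambda,u)\in\Sigma:\lambda\le\lambda',\ \gamma(u)\ge0\}.
\]
So $U$ is both open and closed in $\Sigma$. Since $(0,u_0)\notin U$, the set $\mathcal C$ does not meet $U$. Every point of $\mathcal C$ then satisfies either $u\le u^*$ or $\lambda\ge\lambda'$. By \eqref{bounds}, $\mathcal C$ is bounded, a contradiction.

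\smallskip

\noindent{\bf Step 3: uniqueness for $\lambda=\bar\lambda$.}
Suppose that there is a solution $v_2$ different from the minimal solution $v_1$. Then $v_1<v_2$ by \eqref{strong}. Let $w=\frac12(v_1+v_2)$ and
\[
e=\cN_{\bar\lambda}(w)=\tfrac12H(x,v_1,\nabla v_1)+\tfrac12H(x,v_2,\nabla v_2)-H(x,w,\nabla w)\ge0 .
\]
At a point where $e=0$, the strict convexity of $|\xi|^q$ gives $\nabla v_1=\nabla v_2=:\xi$. The function $s\mapsto H(x,s,\xi)$ is either strictly convex or constant. Since $v_1\ne v_2$, it must be constant. Moreover, $\Delta v_1=\Delta v_2$ a.e. on the set $\{\nabla v_1=\nabla v_2\}$. Subtracting the two equations, we find $\bar\lambda\kappa(v_2-v_1)=0$ a.e. on $\{e=0\}$. Hence $e>0$ a.e.

By Lemma \ref{slack}, there is a supersolution $\bar w$ such that $\cN_{\bar\lambda}(\bar w)$ is bounded below by a positive constant. Since $\bar w$ is bounded, it is a supersolution for some $\lambda>\bar\lambda$. By Lemma \ref{minimal}, this contradicts the definition of $\bar\lambda$.

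\smallskip

\noindent{\bf Step 4: at most two solutions for $0<\lambda\kappa\le\Lambda$.}
By Proposition \ref{ordering}, three distinct solutions could be labeled so that $v_1<v_2<v_3$. This contradicts Lemma \ref{three} with $w=v_3$.
\end{proof}

The proof also gives the behavior of the two branches. Let $\lambda_n\to\lambda\in(0,\bar\lambda]$, with $0<\lambda_n<\bar\lambda$ and $\lambda_n\kappa\le\Lambda$. By \eqref{bounds}, the sequences $u_{\lambda_n}$ and $u^{\lambda_n}$ are relatively compact. If $\lambda<\bar\lambda$, then \eqref{sep} identifies their limits as $u_\lambda$ and $u^\lambda$. If $\lambda=\bar\lambda$, both limits are $u^*$. In the same way, $u_\lambda\to u_0$ as $\lambda\to0^+$. Finally,
\begin{equation}\label{blowup}
\|u^\lambda\|_\infty\to\infty\quad\text{as }\lambda\to0^+.
\end{equation}
Indeed, a bounded subsequence would converge to $u_0$, whereas $\gamma(u^\lambda)>0>\gamma(u_0)$.

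\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{known}(2), Theorem \ref{criterion} and the preceding paragraph, it is enough to check that $(P_0)$ is solvable and that $\bar\lambda\kappa\le\Lambda$. Solvability is automatic in cases (a) and (b).

(a) Since $\bar\lambda<\lambda_1$ and $\Lambda$ does not depend on $\alpha$, it suffices to have $\kappa\le\Lambda/\lambda_1$.

(b) For $t\ge1$, the constants $\Lambda$ and $C$ do not depend on $t$. By Proposition \ref{known}(1), $\|u^*\|_\infty\ge c_0t$, where $c_0>0$ depends only on $\Omega$ and $f_0$. If $c_0t>1$, then \eqref{bounds} gives
\[
\bar\lambda\kappa\le C\kappa(c_0t)^{-\kappa}\le\frac C{\log(c_0t)}.
\]
This is at most $\Lambda$ for large $t$, uniformly in $\alpha$.

(c) Here $\kappa=1$. We have $t^*>0$ by Proposition \ref{known}(2). We have $t^*<\infty$ by Lemma \ref{local}(1), whose constant does not involve $f$. By Lemma \ref{minimal}, $(P_0)$ is solvable for every $t\in(0,t^*)$. One value of $A$ serves for all $t\in[t^*/2,t^*)$, so it is enough to prove that $\bar\lambda\to0$ as $t\to t^*$.

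Suppose instead that $\bar\lambda$ stays away from zero along a sequence $t_n\uparrow t^*$, and let $u_n^*$ be the corresponding solutions. Then $\cN_0(u_n^*)=\bar\lambda u_n^*\ge c_0\delta$, with $c_0>0$ independent of $n$. Since also $t_nf_0\le t^*f_0$, Lemma \ref{slack} applies with $\lambda=0$ and with the same $\theta$ for all $n$. It gives a supersolution of $(P_0)$ for the datum $(1+\frac\theta{1+\theta})t_nf_0$. For large $n$, by Lemma \ref{minimal}, this contradicts the definition of $t^*$.
\end{proof}

\section{The second solution and the break point}\label{sec:asym}

In this section $\Omega$, $q$, $\mu$ and $f$ are fixed. We call $w$ \emph{admissible} for $(E,\sigma,\tau)$ if it satisfies the inequality in \eqref{defE}.

\begin{lemma}\label{Eprop}
The function $\cE$ is finite and nonincreasing in each variable, and $\cE(\sigma,0)>0$. The functions $\cE(\sigma,\cdot)$ and $\cE(\cdot,0)$ are continuous on $[0,\infty)$. The function $\Gamma(\sigma)=\sigma\cE(\sigma,0)$ is concave and nondecreasing on $(0,\infty)$.
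\end{lemma}

\begin{proof}
Monotonicity is clear, and the test function of Lemma \ref{local}(1) shows that $\cE\le C$. Lemma \ref{small}, with $R=\mu_1+\sigma+1$ and $h=\tau f\chi_{\{f>k\}}$ for large $k$, shows that $\cE(\sigma,\tau)\ge-\mu_1-\tau k$. The function $-t|x|^2$, with $t>0$ small, shows that $\cE(\sigma,0)>0$.

Convex combinations of admissible functions show that $\cE(\sigma,\cdot)$ is concave. Being also finite and nonincreasing, it is continuous on $[0,\infty)$.

With $\varphi=\sigma w$, we can write
\[
\Gamma(\sigma)=\sup\big\{E:\ -\Delta\varphi\ge E+\mu\sigma^{1-q}|\nabla\varphi|^q+|\nabla\varphi|^2\ \text{ for some }\varphi\in X\big\}.
\]
The function $\sigma^{1-q}|\xi|^q$ is nonincreasing in $\sigma$ and convex in $(\sigma,\xi)$. So $\Gamma$ is nondecreasing and concave, and $\cE(\cdot,0)$ is continuous on $(0,\infty)$.

Finally, if $w\ge0$ is admissible for $(E,0,0)$ with $E>0$, then $(1-e^{-\sigma w})/\sigma$ is admissible for $(Ee^{-\sigma\max w},\sigma,0)$. This gives continuity at $\sigma=0$.
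\end{proof}

\begin{proposition}\label{limit}
Let $u_n$ be solutions with parameters $\lambda_n>0$ and $\kappa_n$. Suppose that
\[
\eps_n:=\lambda_n\kappa_n\to0,\qquad\sigma_n:=\frac{1-\kappa_n}{S_n}\to\sigma .
\]
Suppose also that either $\kappa_n\equiv1$, in which case we set $\tau=1$, or $\sup_n\kappa_n<1$, in which case we set $\tau=0$. Then $\limsup E_n\le\cE(\sigma,\tau)$. If in addition $\|u_n\|_\infty\to\infty$, then $E_n\to\cE(\sigma,\tau)$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: upper bound.}
Let $Q_n(\xi)=\mu|\xi|^q+\sigma_n|\xi|^2$. By \eqref{veq},
\[
-\Delta v_n\ge E_n-\eps_n\Phi_n+Q_n(\nabla v_n)+\tau f .
\]
Fix $R\ge1+\mu_1+\sup_n\sigma_n$, and then $k$ such that $\|f\chi_{\{f>k\}}\|_{p_1}\le\eta_R/2$. Given $t\in(0,1)$, let $G_n=\{\eps_n\Phi_n>t\}$. By \eqref{bounds}, $|G_n|\to0$ and $E_n\le C$. So for large $n$, Lemma \ref{small} applies to $h=f\chi_{\{f>k\}}+t^{-1}E_n\chi_{G_n}$. It gives $\psi_n\in X$ with
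\[
-\Delta\psi_n\ge Q_n(\nabla\psi_n)+\tau f-\mu_1-k+t^{-1}E_n\chi_{G_n}.
\]
Since $\eps_n\Phi_n\le E_n$, we have $\eps_n\Phi_n\le t+E_n\chi_{G_n}$. By the convexity of $Q_n$, the function $(1-t)v_n+t\psi_n$ then shows that
\[
\cE(\sigma_n,\tau)\ge(1-t)E_n-t(1+\mu_1+k).
\]
We let $n\to\infty$ and then $t\to0$. Here we use Lemma \ref{Eprop} if $\tau=0$, and the fact that $\sigma_n=0$ if $\tau=1$.

\smallskip

\noindent{\bf Step 2: lower bound.}
Suppose that $\|u_n\|_\infty\to\infty$. Then $M_n\ge\log\|u_n\|_\infty\to\infty$. If $\tau=1$, let $(\sigma',\tau')=(0,1)$. If $\tau=0$, take any $\sigma'>\sigma$ and $\tau'>0$. Let $w$ be admissible for $(E',\sigma',\tau')$, and set
\[
D_n=\{\Phi_n<1+\osc w\}.
\]
For large $n$ we have $D_n\subset\subset\Omega$. Since $S_n\ge c$, we also have, uniformly in $D_n$,
\[
\frac{u_n^{\kappa_n}}{S_n}=1-\frac{\Phi_n}{M_n}\to1,\qquad u_n\ge\|u_n\|_\infty e^{-2\Phi_n/S_n}\to\infty .
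\]
Hence, for large $n$, equation \eqref{veq} gives
\[
-\Delta v_n\le E_n+\mu|\nabla v_n|^q+\sigma'|\nabla v_n|^2+\tau'f\quad\text{in }D_n .
\]
The maximum of $v_n-w$ over $\overline\Omega$ is attained at a point $x_n$ where $\Phi_n\le\osc w$, so $x_n\in D_n$. The function $y=\max(v_n-w)-(v_n-w)$ is nonnegative and vanishes at $x_n$. It satisfies
\[
-\Delta y-\tilde b\cdot\nabla y\ge E'-E_n\quad\text{in }D_n,
\]
for some $\tilde b\in L^{p_0^*}_\loc(\Omega)^N$. If $E'>E_n$, the strong maximum principle gives $y\equiv0$ near $x_n$, which contradicts this inequality. Thus $\liminf E_n\ge\cE(\sigma',\tau')$. When $\tau=0$, we conclude by letting $\tau'\to0$ and then $\sigma'\to\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotics}]
(1) By \eqref{blowup}, Proposition \ref{limit} applies to $u^\lambda$ as $\lambda\to0^+$, with $\sigma=0$. The limit $\cE(0,0)$ is positive by Lemma \ref{Eprop}. If $\alpha=0$, we apply Lemma \ref{slack} with $\lambda=0$ and $w=u^*$, and we find that $\cE(0,1)>0$.

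\smallskip

(2) The function $\Gamma$ is continuous, concave and nondecreasing, with $\Gamma(0^+)=0$ and $\Gamma(1)=\lambda^*$. It is therefore strictly increasing as long as it is below $\lambda^*$. So $\sigma_\lambda$ exists and is unique.

Fix $\lambda\in(0,\lambda^*)$. By Lemma \ref{Eprop}, there are $E'>\lambda$, $\tau\in(0,1)$ and a function $w\ge0$ admissible for $(E',1,\tau)$. For $T>\log(1/\tau)$, put $w_T=\kappa^{-1}+T+w$. Since $\kappa w_T\ge1+\kappa T$,
\[
\cN_\lambda(w_T)\ge E'-\lambda\big(1+\kappa(T+\max w)\big)+\big(\tau-(1+\kappa T)^{1-\frac1\kappa}\big)f .
\]
The right hand side is nonnegative for small $\kappa$, and $(\kappa w_T)^{1/\kappa}\to e^{T+w}$ uniformly as $\kappa\to0$. By Lemma \ref{minimal}, \eqref{P} is solvable for small $\kappa$, and $u_\lambda$ remains bounded. Since $\lambda<\lambda^*$ is arbitrary, $\liminf_{\kappa\to0}\bar\lambda\ge\lambda^*$.

In particular, $u^\lambda$ is defined for small $\kappa$. By Lemma \ref{three}, it cannot lie below $(\kappa w_T)^{1/\kappa}$, a function which is positive on $\partial\Omega$. Hence $\liminf_{\kappa\to0}\|u^\lambda\|_\infty\ge e^T$. Since $T$ is arbitrary, $\|u^\lambda\|_\infty\to\infty$.

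By \eqref{bounds}, every limit point $\sigma$ of $\|u^\lambda\|_\infty^{-\kappa}$ belongs to $(0,1]$. Proposition \ref{limit} gives $\lambda/\sigma=\cE(\sigma,0)$, that is, $\sigma=\sigma_\lambda$. Thus $\kappa\log\|u^\lambda\|_\infty\to\log(1/\sigma_\lambda)$, which is the stated formula.

It remains to bound $\bar\lambda$ from above. We have $\|u^*\|_\infty\ge c$, and $\bar\lambda$ stays away from zero. So, by \eqref{bounds}, every limit point $\sigma$ of $\|u^*\|_\infty^{-\kappa}$ again belongs to $(0,1]$. Along the corresponding sequence, the first part of Proposition \ref{limit} gives $\limsup\bar\lambda\le\Gamma(\sigma)\le\lambda^*$.
\end{proof}

\section{Many solutions in dumbbell domains}\label{sec:many}

\begin{proof}[Proof of Theorem \ref{many}]
\noindent{\bf Step 1: one ball.}
Choose a constant $f>0$ such that $(P_0)$ is solvable in the unit ball. Fix $\lambda\in(0,\bar\lambda)$ with $\lambda\kappa\le\Lambda$, where $\bar\lambda$ and $\Lambda$ refer to this ball. Then $K(\lambda,\cdot)$ has exactly two fixed points, $u_\lambda$ and $u^\lambda$. We check that both have nonzero index.

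Consider the bounded open set
\[
\mathcal O=\Big\{w\in L^\infty:\ \|w\|_\infty<\|u^*\|_\infty+1,\ \operatorname*{ess\,sup}_\omega(w-u^*)<0\Big\}.
\]
By \eqref{sep}, for each $\lambda'\in[0,\lambda]$ the only fixed point of $K(\lambda',\cdot)$ in $\overline{\mathcal O}$ is $u_{\lambda'}$, and it lies in $\mathcal O$. So $u_\lambda$ has the same index as $u_0$, which is nonzero. By \eqref{bounds} and a homotopy from $\lambda$ to $\lambda_1$, the degree of $I-K(\lambda,\cdot)$ on a large ball is zero. So $u^\lambda$ has nonzero index too.

\smallskip

\noindent{\bf Step 2: the domains.}
Let $\Omega_0$ be the union of $k$ unit balls with disjoint closures and collinear centers. Let $Z$ be the union of $\overline{\Omega_0}$ and the segment through the centers. Take smooth bounded domains $\Omega_1\supset\Omega_2\supset\cdots$ whose intersection is $Z$.

For $n\ge1$, let $K_n$ be the operator $K(\lambda,\cdot)$ of the domain $\Omega_n$, and let $K_0$ be defined ball by ball in $\Omega_0$. After extension by zero, all these operators act on $L^\infty(\Omega_1)$. By Step 1 and the reduction and product properties of the degree, $K_0$ has exactly $2^k$ fixed points, each of nonzero index. It is therefore enough to prove that $K_n\to K_0$ uniformly on bounded sets. Indeed, for large $n$ the operator $K_n$ then has a fixed point near each fixed point of $K_0$.

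\smallskip

\noindent{\bf Step 3: convergence.}
Fix $R>0$. Let $y_n=K_n(R)$, and let $\eps_n$ be the supremum of $y_n$ outside $\Omega_0$. Adding a positive constant to a solution of \eqref{aux} gives a supersolution. So Proposition \ref{known}(3) shows that $y_n$ is nonincreasing in $n$, and that
\[
K_0(w)\le K_n(w)\le K_0(w)+\eps_n\quad\text{whenever }\|w\|_\infty\le R .
\]
It remains to prove that $\eps_n\to0$.

Put $\nu=2\alpha/q<1$ and $\Theta(s)=\int_0^s\exp\big(t^{1-\nu}/(1-\nu)\big)\,dt$. Since $|\xi|^qs^{-\alpha}\le1+|\xi|^2s^{-\nu}$, we have $-\Delta\Theta(y_n)\le C$ in $\Omega_n$, with $C$ independent of $n$. The function $\Theta(y_n)$ is continuous, nonnegative, and zero outside $\Omega_n$. Hence $\Theta(y_n)+C|x|^2$ is subharmonic in $\re^N$.

The decreasing limit $Y$ of $\Theta(y_n)$ is upper semicontinuous and vanishes outside $Z$. It satisfies $Y(x)\le(Y)_{B_r(x)}+Cr^2$ for all $x$ and $r$. At each $x\notin\Omega_0$, the set $Z$ has Lebesgue density at most $\frac12$. Letting $r\to0$, we get $Y(x)\le\frac12Y(x)$, so $Y(x)=0$. Dini's theorem on $\overline{\Omega_1}\setminus\Omega_0$ now gives $\eps_n\to0$.
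\end{proof}

\section{Appendix: Interior regularity}

We reduce the case of an unbounded datum to the classical gradient estimate \cite{LU,Tolksdorf}. That estimate states that a bounded $H^1$ solution of $|\Delta y|\le R(1+|\nabla y|^2)$ is locally Lipschitz, with bounds depending only on $R$, the supremum of $|y|$ and the distance to the boundary.

\begin{lemma}\label{regularity}
Let $D\subset\subset D'$ be bounded open sets, and let $\frac N2<p_0<N$. Suppose that $y\in H^1(D')\cap L^\infty(D')$, that $\Delta y\in L^1(D')$, and that
\[
|\Delta y|\le R|\nabla y|^2+g,\qquad\|y\|_{L^\infty(D')}+\|g\|_{L^{p_0}(D')}\le R,
\]
with $g\ge0$. Then $y\in W^{2,p_0}(D)$, and its norm is bounded in terms of $R$, $p_0$, $D$ and $D'$ only.
\end{lemma}

\begin{proof}
Write $\Delta y=\theta(R|\nabla y|^2+g)$ with $|\theta|\le1$. Let $P$ be the Newtonian potential with $\Delta P=\theta g\chi_{D'}$. Then $P$ is bounded in $L^\infty(D')$, and $\nabla P$ is bounded in $L^{p_0^*}(D')$. The function $y_1=y-P$ satisfies
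\[
|\Delta y_1|\le2R|\nabla y_1|^2+g_1,\qquad g_1=2R|\nabla P|^2\in L^{p_0^*/2}(D').
\]
Passing from the exponent $p$ to $p^*/2$ doubles the positive quantity $2-N/p$. So finitely many repetitions give a datum with exponent larger than $N$, and one more gives a bounded datum. The classical estimate applies to the last function obtained. Adding back the potentials, we get a local bound for $\nabla y$ in $L^{p_0^*}$. Since $p_0^*>2p_0$, this bounds $\Delta y$ locally in $L^{p_0}$. The Calder\'on--Zygmund estimate completes the proof.
\end{proof}

\end{document}
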